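\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\cx}{_{\scriptscriptstyle\C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Real C*-Algebras, Ideal-Related $KK$-Theory,\\ and the Classification of Real Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the real forms of all separable, nuclear, stable, $\OO_\infty$-stable C*-algebras by real ideal-related $KK$-theory. The ideal structure is arbitrary, no universal coefficient theorem is assumed, and every hypothesis concerns the complexification alone. The proof descends Kirchberg's classification theorem from $\C$ to $\R$. It rests on two facts which we establish first: a separable real C*-algebra absorbs the real Cuntz algebra $\OO^\R_\infty$ whenever its complexification absorbs $\OO_\infty$, and $\OO^\R_\infty$ contains a unital copy of the real C*-algebra of the antipodal $2$-sphere.

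As an application, we give criteria for the existence and the isomorphism of real forms in terms of the homotopy theory of complex automorphisms. For an $\OO_2$-stable algebra in this class, every involution of the primitive ideal space comes from exactly one real form up to isomorphism.
\end{abstract}

\section*{Introduction}

In 2000, Eberhard Kirchberg (\cite{Kir00}) outlined a proof that separable, nuclear, $\OO_\infty$-stable C*-algebras are determined up to stable isomorphism by ideal-related $KK$-theory. A complete proof has been published by Gabe (\cite{Gabe}). Here $D$ is $\OO_\infty$-stable if $D\cong D\otimes\OO_\infty$. The theorem allows any primitive ideal space $X$, and when $X$ is a point it is the theorem of Kirchberg and Phillips (\cite{Phillips}).

In this paper, we prove the corresponding theorem for real C*-algebras. A real C*-algebra $A$ is called a real form of its complexification $A\cx=\C\otimes A$. Real forms of a complex C*-algebra correspond to its conjugate-linear involutive automorphisms, or equivalently to its involutive antiautomorphisms.

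The complex theorem does not by itself classify real forms. Using his K\"unneth formula for united $K$-theory, Boersema (\cite{Boer02}) found that $\OO^\R_3\otimes\OO^\R_3$ and $\OO^\R_3\otimes\OO^\R_5$ are distinct real forms of one simple C*-algebra. That work led to a universal coefficient theorem (\cite{Boer04}) and then to the classification, by Boersema, Ruiz, and Stacey (\cite{BRS}), of the real forms of Kirchberg algebras. To our knowledge, theirs is the most general published classification of purely infinite real C*-algebras. It requires the complexification to be simple. We remove this requirement.

\vspace{.3cm}
{\bfseries Main Theorem}
{\it Let $A$ and $B$ be real C*-algebras whose complexifications are separable, nuclear, stable, and $\OO_\infty$-stable. Suppose that $\Prim(A\cx)$ and $\Prim(B\cx)$, with the involutions induced by conjugation, are identified with the same space with involution $X$. Then an element of the real group $KK(X;A,B)$ is induced by an isomorphism $A\to B$ if and only if its complexification is invertible.}
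\vspace{.3cm}

We also obtain a unital version and a classification of ideal-preserving homomorphisms up to homotopy. As in the complex case, the general invariant is bivariant. We do not decide whether nuclear C*-algebras always satisfy the K\"unneth formula or the universal coefficient theorem, and the Main Theorem does not depend on the answer.

The first difficulty is that only $A\cx$ is assumed to be $\OO_\infty$-stable. Realification then shows that the $2\times2$ matrices over the central sequence algebra of $A$ are properly infinite. In general, proper infiniteness does not pass from $M_2(F)$ to $F$ (\cite{Ror03}). We get past this by constructing a full real element of square zero, and we conclude that $A\cong A\otimes\OO_\infty^\R$. This part holds for every separable real C*-algebra. A related question of Kirchberg and R\o rdam (\cite{KR}), on removing matrix amplifications from the definition of pure infiniteness, has recently been answered for exact complex C*-algebras in \cite{OAI}. We use neither that result nor exactness at this step.

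The second difficulty is to pass from complex homomorphisms to real ones. Consider the real C*-algebras
$$T_n=\{f\in C(S^n,\C)\mid f(-y)=\overline{f(y)}\}\,.$$
The algebras $T_0=\C$ and $T_1$ are the coefficients of complex and self-conjugate $K$-theory in \cite{Boer02}. Neither maps unitally to $\OO_\infty^\R$, since $KO_1(T_0)=KO_2(T_1)=0$. Atiyah (\cite{Atiyah}) observed that from $T_2$ on, real $K$-theory is a direct summand of $K$-theory with coefficients in $T_n$. Arguments of this kind have been used to descend isomorphisms of $K$-groups (\cite{BK}, \cite{Schick}). We realize Atiyah's splitting by a unital homomorphism $T_2\to\OO_\infty^\R$. It converts a $2$-sphere of complex homomorphisms, conjugate at antipodal points, into a single real homomorphism. Since the antipodal action is free, such spheres can be built one cell at a time from the complex theorem. This is an analogue of finite Rokhlin dimension with commuting towers, a property which no linear action of a nontrivial finite group on $\OO_\infty$ can have (\cite{HP}).

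The same homomorphism tells us how much complex information is needed to recover real forms. Two real forms are isomorphic if and only if they become isomorphic over $T_3$, and $T_3$ cannot be replaced by $T_2$. A real form exists if and only if there is a $5$-sphere of conjugate-linear automorphisms, all acting in the same way on ideals, which are mutually inverse at antipodal points. We do not know whether $5$ is the best dimension. For $\OO_2$-stable algebras, real forms correspond exactly to involutions of the primitive ideal space.

Section~\ref{kk} sets up real ideal-related $KK$-theory and restates the complex theorem as a weak homotopy equivalence. Section~\ref{absorption} contains the absorption theorem and a uniqueness result for homotopic homomorphisms. In Section~\ref{sphere} we embed $T_2$ and derive the descent principle. The Main Theorem is proved in Section~\ref{classification}, and Section~\ref{forms} treats the existence of real forms.

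\section{Real Ideal-Related $KK$-Theory}\label{kk}

We will compare two spaces with involution, one consisting of homomorphisms and the other of $KK$-cycles. They are introduced in Sections~\ref{ideals} and \ref{pairs}. Section~\ref{complex} records what the complex theory says about them.

\subsection{Real Forms and Ideals}\label{ideals}

Homomorphisms preserve adjoints, ideals are closed and two-sided, and tensor products are spatial. Spaces of homomorphisms carry the point-norm topology. We write $\K$ for the compact operators on $\ell^2(\mathbb N,\R)$ and $M(B)$ for the multiplier algebra of $B$. Approximate and asymptotic unitary equivalence always use unitaries in the multiplier algebra of the target. Realification is the homomorphism
$$r\colon A\cx\to M_2(A),\qquad r(x+iy)=\begin{pmatrix}x&-y\\y&x\end{pmatrix}.$$

A complex homomorphism $\phi\colon A\cx\to B\cx$ has a conjugate $\bar\phi$, given by $\bar\phi(a)=\overline{\phi(\bar a)}$. We identify the real homomorphisms $A\to B$ with those $\phi$ for which $\bar\phi=\phi$. Two homomorphisms $\phi,\psi\colon A\cx\to B\cx$ \emph{have the same ideals} if $\phi^{-1}(J)=\psi^{-1}(J)$ for every ideal $J$ of $B\cx$. It suffices to check primitive ideals. Approximately unitarily equivalent homomorphisms have the same ideals.

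\begin{defn}
A non-zero complex C*-algebra is \emph{admissible} if it is separable, nuclear, stable, and $\OO_\infty$-stable. A real C*-algebra is admissible if its complexification is.
\end{defn}

\begin{defn}
Let $X$ be a space with an involution $\sigma$. A real C*-algebra \emph{over $X$} is a separable real C*-algebra $A$ with a homeomorphism $\Prim(A\cx)\cong X$ carrying conjugation to $\sigma$. The ideal corresponding to an open set $U\subseteq X$ is denoted $A\cx(U)$. For $A$ and $B$ over $X$, let $\HH(A,B)$ be the space of complex homomorphisms $\phi\colon A\cx\to B\cx$ such that
$$\phi^{-1}(B\cx(U))=A\cx(U)\qquad\text{for all open }U\subseteq X.$$
An \emph{isomorphism over $X$} is an isomorphism belonging to $\HH(A,B)$.
\end{defn}

In the terminology of \cite{Gabe}, our algebras are tight and $\HH(A,B)$ is the space of $X$-full homomorphisms. These spaces are closed under composition and conjugation. For any space $Z$ with a conjugation, $Z^\R$ denotes the fixed points. Thus $\HH(A,B)^\R$ consists of real homomorphisms.

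We will use the fact that for a stable real or complex algebra $B$, the unitary group of $M(B)$ is strictly path connected. To see this, model $\K$ on $L^2[0,1]$ and let $S_t$ be the rescaling isometry onto $L^2[0,t]$. Then $S_tuS_t^*+1-S_tS_t^*$ joins $u$ to $1$ as $t$ decreases from $1$ to $0$.

\subsection{Cuntz Pairs}\label{pairs}

For $A$ and $B$ over $X$, let $\PP(A,B)$ be the set of pairs of complex homomorphisms $\phi_+,\phi_-\colon A\cx\to M(B\cx\otimes\K)$ such that
$$\phi_+(a)-\phi_-(a)\in B\cx\otimes\K,\qquad
\phi_\pm(A\cx(U))\cdot(B\cx\otimes\K)\subseteq B\cx(U)\otimes\K$$
for all $a$ and $U$. Give it the weakest topology in which $\phi_+(a)-\phi_-(a)$ and $\phi_\pm(a)b$ are norm continuous for all $a\in A\cx$ and $b\in B\cx\otimes\K$. Conjugation acts on $\PP(A,B)$, and there is an equivariant map
$$j\colon\HH(A,B)\to\PP(A,B),\qquad j(\phi)=(\phi\otimes e_{11},0).$$

\begin{defn}
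The real ideal-related $KK$-group is $KK(X;A,B)=\pi_0(\PP(A,B)^\R)$, under direct sum.
\end{defn}

When $X$ is a point, this is the Cuntz picture of Kasparov's real $KK$-group. The Cuntz picture of Kirchberg's complex groups is given in Section~12 of \cite{Gabe}. For a finite complex $Y$, a continuous map $Y\to\PP(A,B)$ is the same as a Cuntz pair with coefficients in $C(Y,B\cx)$, where $U$ is assigned the ideal $C(Y,B\cx(U))$. Hence the set of free homotopy classes is
\begin{equation}\label{families}
[Y,\PP(A,B)]=KK(X;A\cx,C(Y,B\cx))\,.
\end{equation}
Taking $Y$ to be a point gives the complexification map from $KK(X;A,B)$ to $KK(X;A\cx,B\cx)$. We call a real class an \emph{equivalence} if its complexification is invertible. No real Kasparov product will be needed.

\subsection{The Complex Classification Theorem}\label{complex}

\begin{thm}[Kirchberg; Theorems E, F, and G of \cite{Gabe}]\label{KG}
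Let $A$ and $B$ be admissible real C*-algebras over $X$, and let $Y$ be a non-empty finite complex.
\begin{enumerate}
\item[{\rm(1)}] Every element of $KK(X;A\cx,C(Y,B\cx))$ is the class of a continuous map $Y\to\HH(A,B)$.
\item[{\rm(2)}] If two such maps have the same class, then the corresponding homomorphisms $A\cx\to C(Y,B\cx)$ are asymptotically unitarily equivalent.
\item[{\rm(3)}] Every invertible element of $KK(X;A\cx,B\cx)$ is the class of a complex isomorphism over $X$.
\end{enumerate}
\end{thm}

To match this with \cite{Gabe}, note that $U\mapsto C(Y,B\cx(U))$ preserves suprema, and preserves compact containment because $Y$ is compact. An ideal of $C(Y,B\cx)$ is determined by its fibers, so $X$-fullness can be checked at each point of $Y$. Finally, the nuclear and ordinary ideal-related groups agree because $A\cx$ is nuclear.

We also need the following Hahn--Banach theorem, which goes back to \cite{KR}.

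\begin{thm}[Theorem 3.3 of \cite{GabeO2}]\label{HB}
Let $\phi,\psi\colon D\to E$ be homomorphisms of complex C*-algebras, with $D$ nuclear. Suppose that $\psi(d)$ lies in the ideal generated by $\phi(d)$ for every positive $d$. Then $\psi$ is a point-norm limit of maps of the form $d\mapsto\sum_{k=1}^n b_k^*\phi(d)b_k$ with $b_k\in E$.
\end{thm}

A space is called simple if, at each base point, the fundamental group acts trivially on all homotopy groups.

\begin{lemma}\label{weak}
Let $g\colon Z\to Z'$ be a map into a simple space. If $[Y,Z]\to[Y,Z']$ is bijective whenever $Y$ is a point or a sphere, then $g$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
The map is bijective on $\pi_0$. A based sphere is null-homotopic as soon as it is freely null-homotopic, so $g$ is injective on each $\pi_n(Z,z)$. A sphere based at $g(z)$ is freely homotopic to $g\circ f$ for some $f\colon S^n\to Z$. This $f$ lies in the path component of $z$, so we may take it to be based at $z$. In a simple space, freely homotopic based spheres are based homotopic. This proves surjectivity.
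\end{proof}

\begin{prop}\label{equivalences}
Let $A$, $B$, and $D$ be admissible real C*-algebras over $X$.
\begin{enumerate}
\item[{\rm(1)}] The map $j\colon\HH(A,B)\to\PP(A,B)$ is a weak homotopy equivalence.
\item[{\rm(2)}] If $\phi\in\HH(A,B)$ has invertible class, then precomposition $\phi^*\colon\HH(B,D)\to\HH(A,D)$ is a weak homotopy equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
Direct sum makes $\PP(A,B)$ a homotopy associative $H$-space with unit $(0,0)$, and its path components form a group. So every path component is homotopy equivalent to the component of the unit, and $\PP(A,B)$ is simple.

By Theorem~\ref{KG}(1), $j$ is surjective on $[Y,-]$. Suppose $\Phi,\Psi\colon Y\to\HH(A,B)$ have the same class. Theorem~\ref{KG}(2) gives a path of unitaries $u_t$, $t\ge0$, with $\Ad u_t\circ\Phi\to\Psi$. Joining $u_0$ strictly to $1$, we obtain a homotopy from $\Phi$ to $\Psi$ in $\HH(A,B)$. Lemma~\ref{weak} now proves (1).

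In particular $\HH(A,D)$ is simple. Under the identification (\ref{families}), the map induced by $\phi^*$ on $[Y,-]$ is the Kasparov product with an invertible class. Lemma~\ref{weak} therefore proves (2) as well.
\end{proof}

\section{Absorption of the Real Cuntz Algebra}\label{absorption}

From now on $\OO$ denotes $\OO_\infty^\R$, the universal real C*-algebra generated by isometries $s_1,s_2,\dots$ with orthogonal ranges. Its complexification is $\OO_\infty$. We show in this section that admissible real C*-algebras absorb $\OO$, and that certain homotopies into them can be replaced by approximate unitary equivalences.

\subsection{The Real Cuntz Algebra}

The following facts about this one algebra are all that we use from the real classification in the simple case.

\begin{thm}[\cite{BRS}]\label{Ofacts}\hfill
\begin{enumerate}
\item[{\rm(1)}] The unital inclusion $\R\to\OO$ induces an isomorphism on $KO_*$, and $\OO\otimes\OO\cong\OO$.
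\item[{\rm(2)}] Non-zero projections in $\OO$ with the same class in $KO_0$ are equivalent. A unitary in $\OO$ with trivial class in $KO_1$ is homotopic to $1$.
\item[{\rm(3)}] Any two unital endomorphisms of $\OO$ are approximately unitarily equivalent.
\end{enumerate}
\end{thm}

The group $KO_1(\OO)=\Z_2$ is generated by the unitary $-1$. Thus for each unitary $u\in\OO$, either $u$ or $-u$ is homotopic to $1$. In particular, the unitaries in (3) may be chosen homotopic to $1$.

\begin{lemma}\label{endos}
Any two unital endomorphisms of $\OO$ are homotopic.
\end{lemma}

\begin{proof}
Let $\phi$ be a unital endomorphism. A strongly continuous path of isometries of $\ell^2(\mathbb N,\R)$ from the identity to the shift deforms $\phi$ to $s_i\mapsto\phi(s_{i+1})$. The path
$$s_i\mapsto\cos t\cdot\phi(s_{i+1})+\sin t\cdot\phi(s_1)s_i,\qquad0\le t\le\pi/2,$$
continues this to $s_i\mapsto\phi(s_1)s_i$. By Theorem~\ref{Ofacts}(2), there is a unitary $u$ with $u\phi(s_1)=s_1$. So $\phi(s_1)$ is connected through isometries to $s_1$ or to $-s_1$, and these two are connected by $\cos t\cdot s_1+\sin t\cdot s_2$. Hence every $\phi$ is homotopic to $s_i\mapsto s_1s_i$.
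\end{proof}

\begin{lemma}\label{kappa}
Let $B$ be a real C*-algebra with $B\cong B\otimes\OO$. There are an isomorphism $\kappa\colon B\otimes\OO\to B$ and a non-degenerate homomorphism $\chi=(\chi_t)\colon B\to C([0,1],B)$ such that
\begin{enumerate}
\item[{\rm(1)}] $\kappa$ carries $J\otimes\OO_\infty$ onto $J$ for every ideal $J$ of $B\cx$;
\item[{\rm(2)}] $\chi_0=\id$ and $\chi_1(b)=\kappa(b\otimes1)$;
\item[{\rm(3)}] each $\chi_t$ is approximately unitarily equivalent to the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=B'\otimes\OO$ and set $\kappa=\id\otimes\kappa_0$ for an isomorphism $\kappa_0\colon\OO\otimes\OO\to\OO$. Since $\OO_\infty$ is simple and nuclear, the ideals of $B\cx$ have the form $I\otimes\OO_\infty$. This gives (1). For $\chi$, tensor $\id_{B'}$ with a homotopy from $\id_\OO$ to $\kappa_0(\,\cdot\otimes1)$. Part (3) follows from Theorem~\ref{Ofacts}(3).
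\end{proof}

\subsection{Central Sequences}

\begin{thm}\label{absorb}
Let $A$ be a separable real C*-algebra. Then $A\cong A\otimes\OO$ if and only if $A\cx$ is $\OO_\infty$-stable.
\end{thm}

The essential step is the following lemma. A unital algebra is properly infinite if it contains two isometries with orthogonal ranges.

\begin{lemma}\label{four}
Let $F$ be a unital real C*-algebra containing mutually commuting unital subalgebras $D_1,\dots,D_4$ whose complexifications are properly infinite. Then $F$ is properly infinite.
\end{lemma}

\begin{proof}
Choose pairs of isometries with orthogonal ranges: $a_1,a_2$ in $(D_1)\cx$, then $b_1,b_2$ in $(D_2)\cx$, and $c_1,c_2$ in $(D_3)\cx$. Put
$$u=a_2\bar b_2,\qquad v=a_1b_1,\qquad w=c_1c_1^*+2i(1-c_1c_1^*),\qquad z=uv^*w.$$
The elements $u$ and $v$ are isometries. We have $v^*u=0$ because $a_1^*a_2=0$, and $v^*\bar u=0$ because $b_1^*b_2=0$. Therefore $z^2=z\bar z=0$, and by conjugation $\bar z^2=\bar zz=0$. So $x=z+\bar z$ is an element of $F$ with $x^2=0$.

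We claim that $x$ generates $F\cx$ as an ideal. The ideal it generates is invariant under conjugation. If it is proper, we may pass to the quotient and assume that $x=0$ in a non-zero algebra. Multiplying $z=-\bar z$ by $u^*$ on the left and $v$ on the right gives
$$w=\lambda\bar w,\qquad\text{where }\lambda=-u^*\bar u\bar v^*v.$$
This formula for $\lambda$ shows that it commutes with $(D_3)\cx$. It also equals $w\bar w^{-1}$, so it is a central element of $(D_3)\cx$. In an irreducible representation of that algebra $\lambda$ is a scalar, while $w$ and $\bar w$ have spectra $\{1,2i\}$ and $\{1,-2i\}$. No scalar multiple of the second set is equal to the first. This proves the claim.

It follows that $1=\sum_{k=1}^nd_k^*x^*xd_k$ for some $d_k\in F\cx$. Taking real parts, and replacing each $d_k$ by its real and imaginary parts, we may assume that $d_k\in F$. Since $x^2=0$, the row $R=(\,|x|\;\;x\,)$ satisfies $R^*R=x^*x\otimes1_2$. Realification provides isometries $t_1,\dots,t_n\in M_2(D_4)$ with orthogonal ranges, and these commute with $x^*x\otimes1_2$. Hence the row
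$$W=R\sum_{k=1}^nt_k(d_k\otimes1_2)$$
satisfies $W^*W=\sum_kd_k^*x^*xd_k\otimes1_2=1_2$. Its two entries are isometries in $F$ with orthogonal ranges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{absorb}]
One direction is immediate. Suppose that $A\cx$ is non-zero and $\OO_\infty$-stable. Following \cite{Kir06}, put $A_\infty=\ell^\infty(A)/c_0(A)$ and let $F(A)$ be the quotient of $A_\infty\cap A'$ by the annihilator of $A$. This real C*-algebra is unital, with unit represented by any approximate unit $(e_n)$ of $A$. Its complexification is $F(A\cx)$, which is properly infinite because $A\cx\cong A\cx\otimes\OO_\infty^{\otimes\infty}$.

Choose a separable unital subalgebra $D_1\subseteq F(A)$ with properly infinite complexification. Passing to a subsequence defines a unital endomorphism of $F(A)$. If the subsequence increases rapidly enough, this endomorphism carries $D_1$ into the commutant of any prescribed separable subalgebra. We thus obtain $D_2$, $D_3$, and $D_4$ as in Lemma~\ref{four}. Hence $F(A)$ is properly infinite and receives a unital homomorphism from $\OO$.

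The rest is the usual absorption argument (Section~7.2 of \cite{RorBook}), in which we must see that the unitaries are real. Let $B=A\otimes\OO$ and $\iota(a)=a\otimes1$. Let $Q$ be the quotient of $B_\infty\cap\iota(A)'$ by the annihilator of $\iota(A)$. There are commuting unital homomorphisms $\alpha,\beta\colon\OO\to Q$, where $\alpha$ factors through $F(A)$ and $\beta(d)$ is represented by $(e_n\otimes d)$. They satisfy
$$\alpha(d)\iota(a)\in\iota(A)_\infty,\qquad\beta(d)\iota(a)=a\otimes d.$$
Apply Theorem~\ref{Ofacts} to the two factor embeddings into $\OO\otimes\OO\cong\OO$. This gives unitaries $w_m\in Q$, homotopic to $1$, with $w_m^*\beta(d)w_m\to\alpha(d)$. Each $w_m$ is a product of exponentials of skew-adjoint elements, so it lifts to a sequence of unitaries in the unitization of $B$ which asymptotically commute with $\iota(A)$. A diagonal choice gives real unitaries $v_m$ such that
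$$\|[v_m,\iota(a)]\|\to0,\qquad\operatorname{dist}(v_m^*bv_m,\iota(A))\to0$$
for all $a\in A$ and $b\in B$. By the proof of Proposition~2.3.5 of \cite{RorBook}, the maps $\Ad(v_{m_1}\cdots v_{m_k})\circ\iota$ converge to an isomorphism $A\cx\to B\cx$ for a suitable subsequence. These maps are real, and so is their limit.
\end{proof}

\begin{cor}\label{stable}
If $A$ is an admissible real C*-algebra, then $A\cong A\otimes\OO$ and $A\cong A\otimes\K$.
\end{cor}

\begin{proof}
Only stability remains. The algebra $M(A\cx)$ contains a sequence of isometries whose range projections sum strictly to $1$. Their realifications show that $A^2\cong A^\infty$ as Hilbert $A$-modules, where $A^\infty$ is the countable direct sum. Since $M(A)$ is properly infinite, $A\cong A^2\oplus N$ for some $N$. Then $A^\infty\cong(A^2\oplus N)^\infty$ absorbs $N$, and $A\cong A^\infty\oplus N\cong A^\infty$. Passing to compact operators gives $A\cong A\otimes\K$.
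\end{proof}

\subsection{Homotopy and Approximate Unitary Equivalence}

The next proof combines the comparison of homomorphisms in \cite{GabeO2} with the method of staggered direct sums used in \cite{Phillips}.

\begin{prop}\label{rigid}
Let $A$ and $B$ be separable real C*-algebras with $A\cx$ nuclear and $B\cong B\otimes\OO\otimes\K$. Let $\phi_t\colon A\to B$, $t\in[0,1]$, be a path of real homomorphisms, all having the same ideals. Then $\phi_0$ and $\phi_1$ are approximately unitarily equivalent.
\end{prop}

\begin{proof}
Put $E=B\otimes\OO$. For homomorphisms $\alpha$ and $\beta$ from $A$ into matrix algebras over $E$, write $\alpha\sim\beta$ if some rectangular matrix $w$ over $M(E)_\infty$ satisfies
$$w\alpha(a)=\beta(a)w,\qquad w^*w\alpha(a)=\alpha(a),\qquad ww^*\beta(a)=\beta(a)$$
for all $a$. This is an equivalence relation which respects direct sums.

First, if $\alpha,\beta\colon A\to E$ and $\alpha\sim\beta$, then they are approximately unitarily equivalent. By functional calculus we may assume that $w$ is represented by contractions $w_n$. The unitaries
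$$U_n=\begin{pmatrix}w_n&(1-w_nw_n^*)^{1/2}\\(1-w_n^*w_n)^{1/2}&-w_n^*\end{pmatrix}$$
approximately conjugate $\alpha\oplus0$ to $\beta\oplus0$. Since $E$ is stable, there are unitary rows $R_n=(r_n\;\;r_n')$ over $M(E)$ with $r_nbr_n^*\to b$ for all $b\in E$. The unitaries $R_nU_nR_n^*$ then approximately conjugate $\alpha$ to $\beta$.

Next, let $p=1-s_1s_1^*$ and $q=p-s_2s_2^*$ in $\OO$, so that $p$ is equivalent to $1\oplus q$. We claim that for any two homomorphisms $\phi$ and $\psi$ on the path,
\begin{equation}\label{swallow}
(\phi\otimes1)\oplus(\psi\otimes p)\sim\phi\otimes1\,.
\end{equation}
By Theorem~\ref{HB}, $\psi$ is approximated by maps $\sum_kb_k^*\phi(\cdot)b_k$. For $a\in A$ and $b=x+iy$, the real part of $b^*\phi(a)b$ is $x^*\phi(a)x+y^*\phi(a)y$. So we may take $b_k\in B$. Let $e$ be a positive contraction which is almost a unit for a given finite subset of $A$. Make the approximation on $e^2$ and on the elements $eae$, with $a$ in that subset. Then $\sum_k\phi(e)b_k\otimes s_kp$ has norm at most slightly more than $1$, and it approximately compresses $\phi\otimes1$ to $\psi\otimes p$ on the subset. In the limit we obtain a contraction $v\in E_\infty$ with
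$$v^*\beta(a)v=\alpha(a),\qquad\text{where }\alpha=\psi\otimes p,\quad\beta=\phi\otimes1.$$
Expanding the left side gives
$$\bigl(\beta(a)v-v\alpha(a)\bigr)^*\bigl(\beta(a)v-v\alpha(a)\bigr)=\alpha(a)^*(v^*v-1)\alpha(a)\le0.$$
So $\beta(a)v=v\alpha(a)$ and $v^*v\alpha(a)=\alpha(a)$. As $[p]=0$, Theorem~\ref{Ofacts}(2) gives $t_1,t_2\in p\OO p$ with $t_1^*t_1=t_2^*t_2=t_1t_1^*+t_2t_2^*=p$. These commute with $\alpha(A)$, and the row
$$w=(\,1-vv^*+vt_1v^*\quad vt_2\,)$$
implements (\ref{swallow}).

Finally, fix a finite subset of $A$ and $\varepsilon>0$. Choose points $\psi_0=\phi_0,\psi_1,\dots,\psi_n=\phi_1$ on the path, with consecutive ones within $\varepsilon$ on that subset. The homomorphisms
\begin{align*}
&(\psi_0\otimes1)\oplus(\psi_1\otimes q)\oplus(\psi_1\otimes1)\oplus\dots\oplus(\psi_n\otimes q)\oplus(\psi_n\otimes1),\\
&(\psi_0\otimes1)\oplus(\psi_0\otimes q)\oplus(\psi_1\otimes1)\oplus\dots\oplus(\psi_{n-1}\otimes q)\oplus(\psi_n\otimes1)
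\end{align*}
are within $\varepsilon$ there too. By (\ref{swallow}), the first is equivalent to $\phi_0\otimes1$ and the second to $\phi_1\otimes1$. Identify $M_{2n+1}(E)$ with $E$ by a unitary row of multipliers and apply the first step. We find that $\phi_0\otimes1$ and $\phi_1\otimes1$ are approximately unitarily equivalent. Applying $\kappa$ and Lemma~\ref{kappa}(3) finishes the proof.
\end{proof}

The proposition also applies to paths of complex homomorphisms with the same ideals. One regards the complex algebras as real ones, so that the complexification of $\phi_t$ is the direct sum of $\phi_t$ and its conjugate.

\section{The Antipodal Sphere}\label{sphere}

\subsection{An Embedding into the Real Cuntz Algebra}

\begin{thm}\label{rho}
There is an injective unital homomorphism of real C*-algebras $\rho\colon T_2\to\OO$.
\end{thm}

We will construct a real Fredholm operator of index one and then carry it into $\OO$. Let $S^2_+$ be the closed upper hemisphere. The algebra $T_2$ acts faithfully on $L^2(S^2_+,\C)$ by multiplication.

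\begin{lemma}\label{dolbeault}
There is a real-linear isometry $V$ of $L^2(S^2_+,\C)$ whose range has real codimension one and which commutes with $T_2$ modulo compact operators.
\end{lemma}

\begin{proof}
Identify $S^2$ with $\C P^1$. The antipodal map $a$ is an antiholomorphic isometry. Therefore $\omega\mapsto\overline{a^*\omega}$ is an isometric conjugate-linear involution, both on functions and on $(0,1)$-forms, and it commutes with $\bar\partial$. Let $N_0$ and $N_1$ be the real Hilbert spaces of invariant square-integrable functions and $(0,1)$-forms. The algebra $T_2$ acts on both.

The elliptic operator $\bar\partial$ on $\C P^1$ has the constants as its kernel and has zero cokernel. Its phase is a pseudodifferential operator of order zero, so it commutes with continuous functions modulo compact operators. The phase thus restricts to a coisometry $N_0\to N_1$ with kernel $\R\cdot1$, which intertwines the actions of $T_2$ modulo compact operators.

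An invariant section is determined by its restriction to $S^2_+$, and this restriction is arbitrary. After rescaling, and trivializing the bundle of $(0,1)$-forms over $S^2_+$, both $N_0$ and $N_1$ are identified with $L^2(S^2_+,\C)$ as representations of $T_2$. Let $V$ be the adjoint of the coisometry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rho}]
Let $W$ be the set of finite words in $\{1,2\}$, including the empty word. Choose a continuous surjection $g\colon\{1,2\}^{\mathbb N}\to S^2_+$ and put $y_w=g(w111\cdots)$. Let $\Delta$ be the diagonal representation of $C(S^2_+,\C)$ on $\ell^2(W,\C)$ given by evaluation at the points $y_w$. These points are dense and $S^2_+$ has no isolated points, so $\Delta(f)$ is compact only if $f=0$. By Voiculescu's theorem (Section~II.5 of \cite{Davidson}), $\Delta$ is unitarily equivalent to the multiplication representation modulo compact operators. So we may regard $V$ as a real-linear isometry of
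$$\ell^2(W,\C)=\R^2\otimes\ell^2(W,\R)$$
which commutes with $\Delta(T_2)$ modulo compact operators. Multiplying $V$ by a real unitary which differs from $1$ by a finite rank operator, we arrange that $1-VV^*=e_{22}\otimes e_{\emptyset\emptyset}$.

We now copy $\Delta$ into $\OO_\infty$. Let $s_w$ be the product of generators spelled by $w$, and set $q=1-s_1s_1^*-s_2s_2^*$. The formula
$$\mu_n(f)=\sum_{|w|<n}f(y_w)s_wqs_w^*+\sum_{|w|=n}f(y_w)s_ws_w^*$$
defines unital complex homomorphisms $C(S^2_+,\C)\to\OO_\infty$. By uniform continuity of $f\circ g$, they converge to a homomorphism $\mu$. The real isometries $t_w=s_ws_3$ have orthogonal ranges, and
\begin{equation}\label{eigen}
\mu(f)t_w=f(y_w)t_w\,.
\end{equation}
Model $\K$ on $\ell^2(W,\R)$ and define $\nu\colon\K\to\OO$ by $\nu(e_{vw})=t_vt_w^*$. The sum $\Delta(C(S^2_+,\C))+M_2(\K)$ is direct, and (\ref{eigen}) shows that
$$\Lambda(\Delta(f)+k)=r(\mu(f))+(\id_{M_2}\otimes\nu)(k)$$
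is a unital real homomorphism from it to $M_2(\OO)$. It is injective because it is injective on the essential ideal $M_2(\K)$.

For $f\in T_2$, the operator $V\Delta(f)V^*$ is a compact perturbation of $\Delta(f)$. Hence $f\mapsto\Lambda(V\Delta(f)V^*)$ is an injective homomorphism $T_2\to M_2(\OO)$. It sends $1$ to $\diag(1,1-s_3s_3^*)$. The row $R=(\,s_3\quad1-s_3s_3^*\,)$ has this projection as $R^*R$, and $RR^*=1$. So we may take
$$\rho(f)=R\,\Lambda(V\Delta(f)V^*)\,R^*.\qedhere$$
\end{proof}

\subsection{Descent}\label{descentsection}

Let $A$ and $B$ be admissible real C*-algebras over $X$, and let $Z$ be $\HH(A,B)$ or $\PP(A,B)$. By Corollary~\ref{stable}, we may fix $\kappa$ and $\chi$ for $B$ as in Lemma~\ref{kappa}. Consider the non-degenerate real homomorphism
$$\kappa\circ(\id\otimes\rho)\colon B\otimes T_2\to B.$$
Its complexification carries $C(S^2,B\cx(U))$ onto a subset which generates $B\cx(U)$ as an ideal.

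A continuous map $\Phi\colon S^2\to Z$ is a homomorphism, or a Cuntz pair, with coefficients in $C(S^2,B\cx)=(B\otimes T_2)\cx$. Composing it with $\kappa\circ(\id\otimes\rho)$, extended to multipliers in the second case, gives a point $\rho_*(\Phi)\in Z$. This construction has the following properties.
\begin{enumerate}
\item[(a)] If $\Phi$ is equivariant, meaning that $\Phi_{-y}=\overline{\Phi_y}$, then $\rho_*(\Phi)\in Z^\R$. Indeed, such a $\Phi$ is a real homomorphism or Cuntz pair with coefficients in $B\otimes T_2$.
\item[(b)] A homotopy of maps gives a path in $Z$, and an equivariant homotopy gives a path in $Z^\R$.
\item[(c)] The constant map with value $z$ is sent to $\chi_1\circ z$. The path $\chi_t\circ z$ joins this point to $z$ in $Z$, and lies in $Z^\R$ if $z$ does.
\item[(d)] $\rho_*$ commutes with $j$ and with precomposition.
\end{enumerate}

\begin{thm}\label{descent}
Let $A$, $B$, and $D$ be admissible real C*-algebras over $X$.
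\begin{enumerate}
\item[{\rm(1)}] The map $j$ induces a bijection $\pi_0(\HH(A,B)^\R)\to KK(X;A,B)$.
\item[{\rm(2)}] If the class of $\phi\in\HH(A,B)^\R$ is an equivalence, then $\phi^*$ induces a bijection $\pi_0(\HH(B,D)^\R)\to\pi_0(\HH(A,D)^\R)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $g\colon Z\to Z'$ denote $j$ or $\phi^*$. It is equivariant, and it is a weak homotopy equivalence by Proposition~\ref{equivalences}. Write $[S^2,Z]^\R$ for the set of equivariant homotopy classes of equivariant maps.

The antipodal sphere has a finite cell structure in which the involution exchanges the cells in pairs. To lift a map or a homotopy through $g$ up to equivariant homotopy, use the weak equivalence on one cell of each pair and conjugate to treat the other. Induction over the cells shows that
$$g_*\colon[S^2,Z]^\R\to[S^2,Z']^\R$$
is a bijection.

Constant maps give $\iota\colon\pi_0(Z^\R)\to[S^2,Z]^\R$. Properties (a), (b), and (c) say that $\rho_*$ is a left inverse for $\iota$. Both maps commute with $g_*$, by (d). If $g_*x=g_*y$ for $x,y\in\pi_0(Z^\R)$, then $\iota x=\iota y$, and so $x=y$. If $x'\in\pi_0(Z'^\R)$, write $\iota x'=g_*\Phi$. Then $x'=\rho_*g_*\Phi=g_*\rho_*\Phi$.
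\end{proof}

\section{The Classification Theorem}\label{classification}

\subsection{The Statement of the Classification Theorem}

\begin{thm}[Classification Theorem]\label{main}
Let $A$ and $B$ be admissible real C*-algebras over $X$, and let $x\in KK(X;A,B)$.
\begin{enumerate}
\item[{\rm(1)}] The class $x$ is represented by a homomorphism in $\HH(A,B)^\R$. Any two such representatives are homotopic in $\HH(A,B)^\R$ and approximately unitarily equivalent.
\item[{\rm(2)}] The class $x$ is represented by a real isomorphism over $X$ if and only if it is an equivalence.
\end{enumerate}
\end{thm}

Part (2) is the Main Theorem. Before proving it we draw three consequences.

\begin{cor}
Let $A$ and $B$ be unital real C*-algebras over $X$ with nuclear, $\OO_\infty$-stable complexifications. Then $A\cong B$ over $X$ if and only if some equivalence in $KK(X;A\otimes\K,B\otimes\K)$ carries $[1_A]$ to $[1_B]$ in $KO_0$.
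\end{cor}

\begin{proof}
Necessity is clear. Conversely, lift the equivalence to an isomorphism $\phi$. The projections $\phi(1\otimes e_{11})$ and $1\otimes e_{11}$ are full and have the same class. They are properly infinite by Theorem~\ref{absorb}. Hence they are equivalent by Theorem~1.4 of \cite{Cuntz}, whose proof does not involve the scalars. Conjugating $\phi$ by the partial isometry gives an isomorphism of the corners $A$ and $B$ over $X$.
\end{proof}

When $\sigma$ is trivial, each $A\cx(U)$ is the complexification of an ideal $A(U)$ of $A$. By part (1) of the theorem, a class $x$ then induces maps on the $K$-theory of these ideals.

\begin{cor}
Let $A$ and $B$ be admissible real C*-algebras over a finite space $X$ with trivial involution. Suppose that all ideals of $A\cx$ and $B\cx$ satisfy the universal coefficient theorem. If $x\in KK(X;A,B)$ induces isomorphisms $KO_*(A(U))\to KO_*(B(U))$ for all open $U$, then $x$ is the class of an isomorphism.
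\end{cor}

\begin{proof}
United $K$-theory is acyclic, so a homomorphism which induces an isomorphism on $KO_*$ also does so on $KU_*$ (Sections~1.3 and 1.4 of \cite{Boer02}). Thus $x$ induces isomorphisms on the complex $K$-theory of all ideals, and hence of all subquotients. The algebras $A\cx$ and $B\cx$ belong to the bootstrap class over $X$, where such a class is invertible (Section~4 of \cite{MN}).
\end{proof}

\begin{cor}\label{three}
Admissible real C*-algebras $A$ and $B$ over $X$ are isomorphic over $X$ if and only if there is a continuous family of complex isomorphisms $\Phi_y\colon A\cx\to B\cx$ over $X$, indexed by $y\in S^3$, such that $\Phi_{-y}=\overline{\Phi_y}$. The statement is false if $S^3$ is replaced by $S^2$.
\end{cor}

\begin{proof}
A real isomorphism gives a constant family. Conversely, let $\phi=\rho_*(\Phi|_{S^2})$, which lies in $\HH(A,B)^\R$. The equator $S^2$ contracts in $S^3$ to a point $y$. By properties (b) and (c) of Section~\ref{descentsection}, $\phi$ is joined to $\Phi_y$ in $\HH(A,B)$. So the class of $\phi$ is an equivalence, and Theorem~\ref{main} applies.

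For the last assertion, take $A=\OO\otimes\K$ and $B=\mathbb H\otimes A$, where $\mathbb H$ is the algebra of quaternions. Then $KO_1(A)=\Z_2$, while $KO_1(B)=KO_5(\R)=0$. View $S^2$ as the sphere of imaginary unit quaternions and put
$$p(y)=\tfrac12(1\otimes1+i\otimes y)\in\C\otimes\mathbb H\cong M_2(\C).$$
This is a rank one projection with $p(-y)=\overline{p(y)}$. So $p$ is a full projection in $T_2\otimes\mathbb H$ with corner $T_2\,p$. As in Corollary~\ref{stable}, the countably infinite sums of copies of $p$ and of $1$ are equivalent. This gives a $T_2$-linear isomorphism $T_2\otimes\K\cong T_2\otimes\mathbb H\otimes\K$. Tensoring with $\OO$ produces the required family over $S^2$.
\end{proof}

\subsection{The Proof of the Classification Theorem}

Part (1) is the combination of Theorem~\ref{descent}(1), Corollary~\ref{stable}, and Proposition~\ref{rigid}. For part (2), we first produce an isomorphism without controlling its class. We then recover the class by applying that result to a mapping cylinder.

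\begin{prop}\label{someiso}
Let $A$ and $B$ be admissible real C*-algebras over $X$. If the class of $\phi\in\HH(A,B)^\R$ is an equivalence, then there is a real isomorphism $A\to B$ over $X$.
\end{prop}

\begin{proof}
Write $\simeq$ for homotopy within the spaces $\HH(-,-)^\R$. Theorem~\ref{descent}(2) with $D=A$ gives $\psi\in\HH(B,A)^\R$ such that $\psi\phi\simeq\id_A$. Then $(\phi\psi)\phi\simeq\phi$, and the same theorem with $D=B$ gives $\phi\psi\simeq\id_B$.

Since $A$ and $B$ are stable, their multiplier unitaries are strictly homotopic to $1$. Hence
$$\psi\circ\Ad v\circ\phi\simeq\id_A\qquad\text{and}\qquad\phi\circ\Ad u\circ\psi\simeq\id_B$$
for all unitaries $u\in M(A)$ and $v\in M(B)$. By Proposition~\ref{rigid}, all of these maps are approximately unitarily equivalent to identities. We can therefore choose real unitaries $v_1,u_1,v_2,u_2,\dots$ in turn so that the maps $\Ad v_n\circ\phi$ and $\Ad u_n\circ\psi$ form an approximate intertwining. By Elliott's argument (Section~2.3 of \cite{RorBook}), $\Ad v_n\circ\phi$ converges to an isomorphism. It is real, and it has the same ideals as $\phi$.
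\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
The class of an isomorphism is an equivalence. Conversely, represent an equivalence $x$ by $\phi\in\HH(A,B)^\R$. Taking $U=\emptyset$ shows that $\phi$ is injective. Form the real C*-algebra
$$E=\{f\in C([0,1],B)\mid f(0)\in\phi(A)\}\,.$$

By parts (2) and (3) of Theorem~\ref{KG}, $\phi$ is asymptotically unitarily equivalent, as a complex homomorphism, to an isomorphism over $X$. So there is a path $\gamma_t$ in $\HH(A,B)$ with $\gamma_0=\phi$ and with $\gamma_t$ a complex isomorphism for $0<t\le1$. For $s\in[0,1]$ define
$$\Gamma_s\colon C([0,1],A\cx)\to E\cx,\qquad\Gamma_s(f)(t)=\gamma_{st}(f(t)).$$
The map $\Gamma_1$ is $C[0,1]$-linear and is an isomorphism on each fiber. A partition of unity shows that it is an isomorphism. Thus $E$ is admissible, and the primitive ideals of $E\cx$ are the sets $\{f\mid f(t)\in P\}$ with $t\in[0,1]$ and $P\in\Prim(B\cx)$. This makes $E$ a real C*-algebra over $[0,1]\times X$, with involution $\id\times\sigma$.

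Over this space, $\Gamma_s$ is a path in $\HH(C([0,1],A),E)$ from the real homomorphism $\Gamma_0$ to a complex isomorphism. So Proposition~\ref{someiso} gives a real isomorphism $\Psi\colon C([0,1],A)\to E$ over $[0,1]\times X$. It matches the kernels of evaluation at each $t$. Its fibers therefore form a path $\Psi_t$ in $\HH(A,B)^\R$, where $\Psi_1$ is an isomorphism onto $B$ and $\Psi_0$ is an isomorphism onto $\phi(A)$.

Write $\Psi_0=\phi\circ\alpha$, where $\alpha$ is a real automorphism of $A$ over $X$. The path $\Psi_t\circ\alpha^{-1}$ joins $\phi$ to a real isomorphism within $\HH(A,B)^\R$. That isomorphism has class $x$.
\end{proof}

\section{Application: Real Forms of Complex C*-Algebras}\label{forms}

\subsection{The Existence of Real Forms}

A complex C*-algebra is isomorphic to its opposite exactly when it has a conjugate-linear automorphism. A real form requires one which is its own inverse. We now show that, for admissible algebras, it is enough to solve this equation up to finitely many homotopies.

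\begin{thm}\label{five}
Let $B$ be an admissible complex C*-algebra and let $\sigma$ be an involution of $X=\Prim(B)$. The following are equivalent.
\begin{enumerate}
\item[{\rm(1)}] $B$ has a real form whose conjugation induces $\sigma$.
\item[{\rm(2)}] There is a continuous family $\gamma_z$, $z\in S^5$, of conjugate-linear automorphisms of $B$, each inducing $\sigma$, such that $\gamma_{-z}=\gamma_z^{-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
A real form gives a constant family. Assume (2), and embed $S^2$ in $S^5\subset\R^3\oplus\R^3$ by $y\mapsto(y,0)$. The formula $\bar f(y)=\gamma_y^{-1}(f(-y))$ defines a conjugation on $C(S^2,B)$. Let $E$ be the corresponding real form. We will remove the sphere from $E$ by an inductive limit.

Let $Y=S^2\times S^2$ with the free involution $w\mapsto-w$. For $w=(y,x)$, follow the path $(\cos t\cdot x,\sin t\cdot y)$ and then the path $(\sin t\cdot y,\cos t\cdot y)$, each for $0\le t\le\pi/2$. This gives an equivariant homotopy $h\colon Y\times[0,1]\to S^5$ with $h(w,0)=x$ and $h(w,1)=y$.

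Let $G$ be the group of complex automorphisms of $B$ which fix every ideal. There is a continuous map $\theta\colon Y\times[0,1]\to G$ such that
\begin{equation}\label{transport}
\theta(w,0)=\id,\qquad\theta(-w,t)\circ\gamma_{h(w,0)}=\gamma_{h(w,t)}\circ\theta(w,t).
\end{equation}
To construct it, proceed by induction over the pairs of cells $\pm c$ of $Y$. Extend $\theta$ over $c\times[0,1]$ using a retraction onto $(c\times\{0\})\cup(\partial c\times[0,1])$, and define it on $(-c)\times[0,1]$ by (\ref{transport}). This is consistent because $\gamma_{-z}=\gamma_z^{-1}$ makes the equations for $w$ and $-w$ equivalent.

Define complex homomorphisms $\Theta_t\colon C(S^2,B)\to C(Y,B)$ by
$$\Theta_t(f)(y,x)=\theta((y,x),t)(f(x)).$$
Identify the target with $(E\otimes T_2)\cx$, where $y$ is the variable of $E$ and $x$ is that of $T_2$. Its conjugation is $\bar g(y,x)=\gamma_y^{-1}(g(-y,-x))$. By (\ref{transport}) with $t=1$, the homomorphism $\Theta_1$ is real. Put
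$$e_t=(\id\otimes\rho)\circ\Theta_t\colon E\cx\to(E\otimes\OO)\cx,$$
and let $A$ be the limit of the real inductive system
$$E\xrightarrow{\;e_1\;}E\otimes\OO\xrightarrow{e_1\otimes\id}E\otimes\OO\otimes\OO\longrightarrow\cdots.$$

Each $e_t$ is non-degenerate. Since $\rho$ is injective and $\theta$ fixes ideals, $e_t(f)(y)$ lies in $B(U)\otimes\OO_\infty$ if and only if $f(x)\in B(U)$ for all $x$. So the $e_t$ all have the same ideals. By Proposition~\ref{rigid} and the remark following it, $e_1$ and $e_0$ are approximately unitarily equivalent as complex homomorphisms. Elliott's intertwining argument then identifies $A\cx$ with the limit formed using $e_0$. Non-degeneracy is what allows multiplier unitaries to be carried along the systems here. The identification preserves the preimages of each ideal at the finite stages.

Now $e_0$ is the composition of $\id_B\otimes\rho\colon C(S^2,B)\to B\otimes\OO_\infty$ with the inclusion of the constant functions. Composing these maps in the other order merely inserts a tensor factor $1$. Therefore
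$$A\cx\cong B\otimes\OO_\infty^{\otimes\infty}\cong B,$$
where the last isomorphism is chosen to preserve ideals. The ideal $B(U)$ corresponds to the ideal of $A\cx$ whose preimage in $E\cx$ is $C(S^2,B(U))$. Conjugation carries this preimage to $C(S^2,B(\sigma U))$. Hence $A$ is a real form of $B$ inducing $\sigma$.
\end{proof}

\subsection{The Real Forms of $\OO_2$-Stable Algebras}

Kirchberg's $\OO_2$-stable classification theorem says that every homeomorphism between the primitive ideal spaces of two separable, nuclear, stable, $\OO_2$-stable complex C*-algebras is induced by an isomorphism (\cite{Kir00}, \cite{GabeO2}). For these algebras we can list all real forms.

\begin{thm}\label{O2}
Let $B$ be a non-zero separable, nuclear, stable, $\OO_2$-stable complex C*-algebra. Every involution $\sigma$ of $X=\Prim(B)$, including the identity, is induced by a real form of $B$. This real form is unique up to isomorphism over $X$. Consequently, the isomorphism classes of real forms of $B$ correspond bijectively to the conjugacy classes of involutions in the homeomorphism group of $X$.
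\end{thm}

\begin{proof}
The algebra $B$ is admissible, since $\OO_2\cong\OO_2\otimes\OO_\infty$. The identity of $\OO_2$ is homotopic to the endomorphism $d\mapsto t_1dt_1^*+t_2dt_2^*$, where $t_1$ and $t_2$ are the generators (\cite{Cuntz}). Thus $[\id]=2[\id]$ in $KK(X;B,B)$, and this ring is zero. If $A$ and $A'$ are real forms inducing $\sigma$, the zero element of $KK(X;A,A')$ is therefore an equivalence. Theorem~\ref{main} gives $A\cong A'$ over $X$.

For existence, Kirchberg's theorem, applied to $B$ and its complex conjugate, gives a conjugate-linear automorphism $\gamma$ inducing $\sigma$. Let $E$ be $B$ regarded as a real C*-algebra. Identify $E\cx$ with $B\oplus B$ by $\lambda\otimes b\mapsto(\lambda b,\lambda\gamma(b))$, so that ideals are pairs $(U,V)$ of open subsets of $X$. Conjugation becomes $(b_1,b_2)\mapsto(\gamma^{-1}(b_2),\gamma(b_1))$, which sends $(U,V)$ to $(\sigma V,\sigma U)$. The complexification of $\gamma$ becomes $(b_1,b_2)\mapsto(b_2,\gamma^2(b_1))$, which sends $(U,V)$ to $(V,U)$.

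Let $A_0$ be the limit of the real algebras $M_{2^k}(E)$ under the maps $b\mapsto\diag(b,\gamma(b))$. The preimage of $(U,V)$ under a connecting map is $(U\cap V,U\cap V)$. An ideal of $(A_0)\cx$ is the same as a sequence of ideals compatible under preimages, so it is a constant sequence $(U,U)$. Thus the ideal lattice of $(A_0)\cx$ is that of $B$, and conjugation acts on it by $\sigma$. By Kirchberg's theorem, the complexification of $A_0\otimes\OO_2^\R\otimes\K$ is isomorphic to $B$ over $X$. This is the required real form.

Finally, isomorphic real forms induce conjugate involutions. If two real forms induce conjugate involutions, we may change the identification of one primitive ideal space with $X$ and apply the uniqueness statement.
\end{proof}

For example, let $Y$ be a non-empty, second countable, locally compact Hausdorff space. The real forms of $C_0(Y)\otimes\OO_2\otimes\K$ are exactly the algebras
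$$\{f\in C_0(Y,\C)\mid f(\tau y)=\overline{f(y)}\}\otimes\OO_2^\R\otimes\K,$$
one for each conjugacy class of involutions $\tau$ of $Y$.

\end{document}
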